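# Exact reliability exponents in MacKay–Neal codes of finite connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously which regular MacKay–Neal (MN) ensembles have the error exponent of a random linear code at every noise level of the binary symmetric channel (BSC). With $k$ message bits and $t$ transmitted bits per check, this happens if and only if $k\ge2$ and $t\ge3$, apart from nineteen ensembles with $k=2$. This gives exact reliability exponents at finite connectivity and corrects the criterion "$k>2$ or $t>2$" suggested by the replica method.

## 1. Introduction

Sparse-graph codes combine a short description with performance close to the Shannon limit, and their random structure suits the methods of statistical physics. A striking prediction of these methods concerns MN codes [2]. Gallager codes reach capacity only as their connectivity diverges [3], whereas MN codes were predicted to do so at small fixed connectivity [4].

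Rigorous results followed later. Hsu and Anastasopoulos [5] reached capacity with a related family of large but bounded connectivity. Kasai proved the Gilbert–Varshamov (GV) distance for 56 degree choices in a nested variant [6]. He then showed that MN ensembles with $k=t=3$ achieve capacity, with average block error probability $O(\log N/N)$ [7].

Error exponents are a finer measure of performance. They are known for random linear codes [8], whose pair statistics can also be imitated by multi-layer linear-size encoders [9]. For Gallager codes there are bounds [10] and cavity predictions [11]. Skantzos, van Mourik, Saad and Kabashima [1] computed replica-symmetric average exponents and reported that MN codes match the infinite-connectivity value whenever $k>2$ or $t>2$. They obtained the reliability exponent only at infinite connectivity and left the finite case open.

In this paper we decide, for every regular MN ensemble, whether its reliability exponent equals the infinite-connectivity one at all noise levels. When it does, codes of fixed connectivity are exponentially optimal at high noise and attain the expurgated exponent at low noise. When it does not, we identify the obstruction.

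The closest earlier work is [7], from which we borrow an entropy inequality for one check on six bits. For $k=t=3$, our upper bound on the error probability is a short step from that inequality. The new parts are the passage to all higher connectivities, the analysis of $k=2$, and the matching lower bounds on the error probability. The lower bounds use second moments, in the tradition of [12, 13].

Section 2 gives the definitions and the main theorem. Sections 3 and 4 treat the average and typical weight spectra. Section 5 derives the exact exponents, section 6 deals with the remaining ensembles, and section 7 discusses the results.

## 2. Definitions

Fix integers $j>k\ge1$ and $t\ge1$. Put $R=k/j$ and $K=RN$, with $N$ a multiple of $4j$. The $(k,j,t)$ ensemble has $N$ checks, each with $k$ message sockets and $t$ code sockets. These are joined by two independent uniform matchings to $K$ message bits of degree $j$ and $N$ code bits of degree $t$. Let $C_s$ and $C_n$ be the incidence matrices modulo 2.

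A *solution* is a pair $(s,x)$ with $C_ss=C_nx$, and the code consists of all $x$ that occur in a solution. For invertible $C_n$ this is the construction of [1, 2]. As in [7] we do not assume invertibility, which is impossible for even $t$. We write $\langle\cdot\rangle$ for ensemble averages and "whp" for "with probability tending to one".

Let $P_e(p)$ be the maximum-likelihood block error probability on the BSC with flip rate $p$. The *reliability exponent* is

$$E(p)=\sup\{E:\ P_e(p)\le e^{-NE}\ \text{whp}\}.\tag{1}$$

By Markov's inequality, it is also the best *average* exponent obtainable by discarding a vanishing fraction of the ensemble.

Let $h$ be the binary entropy in nats. Define the GV distance $\delta<1/2$ by $h(\delta)=(1-R)\ln2$, and put

$$y=1-2\delta,\qquad z=2\sqrt{p(1-p)}.$$

The reliability exponent of random linear codes is [8]

$$E_\infty(p)=\begin{cases}-\delta\ln z,&0<p\le p_1,\\ (1-R)\ln2-\ln(1+z),&p_1\le p\le p_2,\\ \delta\ln\frac\delta p+(1-\delta)\ln\frac{1-\delta}{1-p},&p_2\le p<\delta.\end{cases}\tag{2}$$

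Here $p_1$ solves $z=\delta/(1-\delta)$, and $p_2$ solves $\sqrt p/(\sqrt p+\sqrt{1-p})=\delta$. The three branches are the expurgated, straight-line and sphere-packing exponents.

**Theorem.**

**(a)** Suppose $t\ge3$, and either $k\ge3$, or $k=2$ and $(j-1)y^t\le1$. Then $E(p)=E_\infty(p)$ for all $0<p<\delta$. If $k\ge3$, then $-N^{-1}\ln P_e(p)$ converges to $E_\infty(p)$ in probability.

**(b)** Suppose $k=2$, $t\ge3$ and $(j-1)y^t>1$. This happens exactly for

$$t=3,\ 3\le j\le17;\qquad t=4,\ 3\le j\le5;\qquad t=5,\ j=3.$$

In these nineteen cases $E(p)<E_\infty(p)$ for some $p\in[p_1,p_2]$.

**(c)** If $t\le2$, then $E(p)=0$ for all $0<p<\delta$. If $k=1$, then $E(p)=0$ on an interval of flip rates just below $\delta$.

Until section 6.2 we assume $k\ge2$ and $t\ge3$.

## 3. Average weight spectrum – general solution

Describe $s$ and $x$ by their magnetisations $u=1-2|s|/K$ and $v=1-2|x|/N$. Let $D(u\|a)$ be the relative entropy between $\pm1$ variables with means $u$ and $a$, and put $D(u)=D(u\|0)$. The spectrum of a random linear code has exponent

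$$w(v)=R\ln2-D(v),$$

which vanishes at $v=\pm y$. For $u,v\in[0,1]$ define

$$G(u,v)=\inf_{a,b\in[0,1)}\left\{\ln(1+a^kb^t)+kD(u\|a)+tD(v\|b)\right\},\tag{3}$$

$$\Delta(u,v)=G(u,v)-RD(u),\qquad W(u,v)=w(v)+\Delta(u,v).$$

Extend these functions evenly in each variable. They are upper semicontinuous, and $G(0,v)=G(u,0)=0$.

Let $X(u,v)$ count the solutions with magnetisations $(u,v)$. Fill the check sockets with independent bits of magnetisations $\pm a$ and $\pm b$. All checks are then satisfied with probability at most $[(1+a^kb^t)/2]^N$. Conditioning on the two numbers of ones reproduces the random matchings, so

$$\langle X(u,v)\rangle\le N^{O(1)}e^{NW(u,v)}.\tag{4}$$

Write $u=\tanh U$, $v=\tanh V$, $a=\tanh\alpha$ and $b=\tanh\beta$. Up to terms independent of $(\alpha,\beta)$, the bracket in (3) is $\ln Z-ku\alpha-tv\beta$, where

$$Z(\alpha,\beta)=2^{k+t-1}\cosh^k\!\alpha\,\cosh^t\!\beta\,(1+a^kb^t)$$

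is the partition function of one check. The function $\ln Z$ is strictly convex.

For $0<u,v<1$ the bracket decreases as $a$ or $b$ leaves 0, and it diverges as either tends to 1. Its minimiser is therefore interior, is the unique minimiser over all real $(\alpha,\beta)$, and depends smoothly on $(u,v)$. It satisfies

$$U=\alpha+\hat\alpha,\quad V=\beta+\hat\beta,\quad \partial_uG=k\hat\alpha,\quad\partial_vG=t\hat\beta,\tag{5}$$

where $\tanh\hat\alpha=a^{k-1}b^t$ and $\tanh\hat\beta=a^kb^{t-1}$. Smoothness extends to $u=0$, where $a=0$ and $b=v$.

### 3.1. Central weights

**Lemma 1.** For $0<u,v<1$, the function $G$ is strictly decreasing in each of $k$ and $t$, regarded as real parameters $\ge2$. Moreover $G(u,1)\le D(u)$ for $0\le u\le1$, and $G(1,v)<D(v)$ for $0<v<1$ and $t\ge3$.

*Proof.* Take a minimiser in (3) and put $\hat a=a^{k-1}b^t\le a$. Stationarity in $a$ gives $u-a=\hat a(1-a^2)/(1+a\hat a)$. The $\chi^2$ bound gives $D(u\|a)\le(u-a)^2/(1-a^2)$. So the derivative of the bracket with respect to $k$ is

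$$D(u\|a)-\frac{a\hat a}{1+a\hat a}\ln\frac1a\ \le\ \frac{a\hat a}{1+a\hat a}\left[\frac{\hat a(1-a^2)}{a(1+a\hat a)}-\ln\frac1a\right].$$

The first term in the square bracket increases with $\hat a$. It is therefore at most $(1-a^2)/(1+a^2)=\tanh\ln(1/a)$, and the derivative is negative. Since $G$ is continuous in $k$, it is strictly decreasing. The argument for $t$ is the same.

Letting $b\to1$ gives $G(u,1)\le\inf_a\{\ln(1+a^k)+kD(u\|a)\}$. For $k=2$ the choice $\alpha=U/2$ gives the value $D(u)$. For $0<u<1$, the calculation above shows that this infimum strictly decreases with $k$. The endpoints $u=0,1$ are immediate, and the bound on $G(1,v)$ follows by symmetry. ∎

We use the following result of Kasai [7, Lemma 1]. Let

$$F(\xi,\zeta)=\tfrac12\left[(1+\xi)^3(1+\zeta)^3+(1-\xi)^3(1-\zeta)^3\right].$$

Then, for all $\sigma,\omega\in[0,1]$,

$$\inf_{\xi,\zeta>0}\{\ln F-3\sigma\ln\xi-3\omega\ln\zeta\}\le2h(\sigma)+2h(\omega)+\frac{h(\sigma)h(\omega)}{\ln2}.$$

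Substitute $\xi=e^{-2\alpha}$, $\zeta=e^{-2\beta}$, $u=1-2\sigma$ and $v=1-2\omega$. The inequality becomes $G(u,v)\le D(u)D(v)/\ln2$ for $k=t=3$ and $0<u,v<1$.

**Lemma 2.** Put $\kappa(v)=D(v)/\ln2$ if $k\ge3$, and $\kappa(v)=2|v|^t/(1+|v|^t)$ if $k=2$. Then

$$\Delta(u,v)\le-[R-\kappa(v)]\,D(u).\tag{6}$$

For $k=2$ and $0<v<1$, moreover, $\Delta(u,v)=\tfrac12[\kappa(v)-R]u^2+o(u^2)$ as $u\to0$.

*Proof.* For $k\ge3$, combine Kasai's inequality with Lemma 1.

For $k=2$, take $b=v$ and put $c=v^t$. Then

$$G(u,v)\le g(u):=\inf_a\{\ln(1+ca^2)+2D(u\|a)\}.$$

The function $g$ is continuous, $g(0)=0$ and $g'=2\hat\alpha$. Here $\tanh\hat\alpha=c\tanh\alpha\le\tanh c\alpha$, so $\hat\alpha\le cU/(1+c)$. Since $D'(u)=U$, integration gives $g\le\kappa D$, which is (6).

As $u\to0$ in (5), we have $a\to0$ and $b\to v$, so $\hat\alpha/U\to c/(1+c)$. This gives the expansion. ∎

Let $v_c$ be the largest $v\le y$ with $\kappa(v)\le R$. Thus $v_c=y$ for $k\ge3$, while for $k=2$

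$$v_c=\min(y,v_*),\qquad v_*=(j-1)^{-1/t}.$$

For $k=2$ the message bits behave like an Ising ferromagnet on a $j$-regular graph, with $v^t$ the hyperbolic tangent of the coupling. The value $v_*$ is its ordering point. The hypothesis of part (a) says exactly that $v_c=y$.

### 3.2. Low weights

The bound (6) is not enough for $v>v_c$. There we use a scaling argument.

**Lemma 3.** Every stationary point of $W$ in $(0,1)^2$ has $W<0$. Consequently $W(u,v)<w(v_c)$ for $0\le u\le1$ and $v_c<v\le1$, except possibly at the corner $(1,1)$, where $W\le0$.

*Proof.* We first show that
$$\gamma(\lambda)=\operatorname{artanh}\prod_i\tanh\lambda\gamma_i$$
satisfies $\gamma(\lambda)>\lambda\gamma(1)$ for $\lambda>1$, provided there are at least two factors and all $\gamma_i>0$. Put

$$\psi(c)=\frac{(1-c^2)\operatorname{artanh}c}{c}=\sum_{m\ge1}\frac{2\,(1-c^{2m})}{4m^2-1}.$$

Logarithmic differentiation gives

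$$\frac{\lambda\gamma'}{\gamma}\,\psi\Big(\prod_ic_i\Big)=\sum_i\psi(c_i),\qquad c_i=\tanh\lambda\gamma_i.$$

Now $1-\prod_ic_i^{2m}<\sum_i(1-c_i^{2m})$ for every $m$. Hence $\lambda\gamma'>\gamma$, which proves the claim.

At a stationary point of $W$, (5) gives $k\alpha=(k-R)U$ and $t\beta=(t-1)V$. Substituting these into $W$, we find $W=f(1)$, where

$$f(\lambda)=\ln Z(\lambda\alpha,\lambda\beta)-(k-R)\ln(2\cosh\lambda U)-(t-1)\ln(2\cosh\lambda V).$$

Let $\hat\alpha_\lambda$ and $\hat\beta_\lambda$ be the values of $\hat\alpha$ and $\hat\beta$ at $(\lambda\alpha,\lambda\beta)$. Then

$$f'(\lambda)=k\alpha\,[\tanh(\lambda\alpha+\hat\alpha_\lambda)-\tanh\lambda U]+t\beta\,[\tanh(\lambda\beta+\hat\beta_\lambda)-\tanh\lambda V].$$

By the claim, $f'>0$ for $\lambda>1$. Since $f(\lambda)\to0$ as $\lambda\to\infty$, we get $f(1)<0$.

Now consider the sides of the rectangle $[0,1]\times[v_c,1]$, noting that $w(v_c)\ge0$.

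- On $v=v_c$, (6) gives $W\le w(v_c)$.
- On $u=0$, we have $W=w(v)$, which is decreasing.
- On $u=1$, Lemma 1 gives $W=G(1,v)-D(v)<0$ for $v<1$.
- On $v=1$, Lemma 1 gives $W\le(1-R)[D(u)-\ln2]$, which is negative for $u<1$.

An interior point with $W\ge w(v_c)$ would therefore force an interior maximum with $W\ge0$. This has just been excluded. ∎

**Lemma 4.** There is a neighbourhood of the four corners $(\pm1,\pm1)$ in which, whp, every solution has both $s$ and $x$ constant.

*Proof.* Suppose that $m=j|s|+t|x|\le\eta N$ sockets carry a one, and attach them to checks one at a time. Each lands on a check already hit with probability at most $2m/N$. For a solution, at least half of them must do so. This has probability at most $2^m(2m/N)^{m/2}$.

Since $j,t\ge3$, there are at most $(6eN/m)^{m/3}$ such candidates. The expected number of nonzero solutions is thus at most $\sum_{3\le m\le\eta N}(Cm/N)^{m/6}$ for a constant $C$. This is $o(1)$ for small $\eta$.

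Complementing $s$ or $x$ changes all check parities by the same amount. The other corners therefore either reduce to this one or require $N$ odd checks, which is impossible for $m<N$. ∎

Since $W(u,1)<0$ for $|u|<1$, Lemma 4 and (4) show that whp $\ker C_s$ contains only constant vectors. In particular, the code has at least $2^{K-1}$ words.

## 4. Typical weight spectrum

We now show that the solutions predicted by (4) are actually present. Consider two candidates $(s,x)$ and $(s',x')$, both with magnetisations $(u,v)$. Let $(\bar u,\bar v)$ be the magnetisations of their sum, and let $\tau_s,\tau_x$ be their joint types on $\mathbb F_2^2$.

The argument for (4) bounds the expected number of such pairs of solutions by $N^{O(1)}e^{NW_2}$, where

$$W_2=RH(\tau_s)+H(\tau_x)+\inf_{\mu_s,\mu_x}\{\ln P_\mu+k\,\mathrm{KL}(\tau_s\|\mu_s)+t\,\mathrm{KL}(\tau_x\|\mu_x)\}.\tag{7}$$

Here $H$ is entropy, and $\mu_s,\mu_x$ range over positive laws on $\mathbb F_2^2$. The quantity $P_\mu$ is the probability that $k$ symbols of law $\mu_s$ and $t$ symbols of law $\mu_x$, all independent, sum to zero. The function $W_2$ is upper semicontinuous on the compact set of feasible $(u,v,\bar u,\bar v)$.

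Let $I_v(\bar v)$ be the mutual information between two bits of magnetisation $v$ whose sum has magnetisation $\bar v$. It vanishes only at $\bar v=v^2$, where its second derivative is positive.

For balanced messages, the two-word problem reduces to the one-word problem.

**Lemma 5.** If $u=0$, then

$$W_2\le2w(v)-I_v(\bar v)+\Delta(\bar u,\bar v)\le w(v)+W(\bar u,\bar v).\tag{8}$$

*Proof.* When $u=0$, the bits $s$ and $s+s'$ are independent under $\tau_s$, and $s$ is uniform. Choose $\mu_s$ with the same two properties and with $s+s'$ of magnetisation $\pm a$. Under $\mu_x$, give $x+x'$ magnetisation $\pm b$, and keep the conditional law of $x$ given $x+x'$ from $\tau_x$. Laws with zero entries are reached as limits.

The parity of the first word is now uniform and independent of the parity of the sum. Hence $P_\mu\le(1+a^kb^t)/4$. The two divergences in (7) equal $D(|\bar u|\,\|a)$ and $D(|\bar v|\,\|b)$, so the infimum is at most $G(\bar u,\bar v)-2\ln2$. Inserting

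$$H(\tau_s)=2\ln2-D(\bar u),\qquad H(\tau_x)=2\ln2-2D(v)-I_v(\bar v)$$

gives the first inequality. The second holds because $I_v(\bar v)-w(v)+w(\bar v)$ is the mutual information between $x$ and $x+x'$. ∎

Below, weights are rounded to even integers, which changes magnetisations by $O(1/N)$.

**Lemma 6.** Let $0<v_0\le v_c$ and $v_0<y$. For $(u,v)$ near $(0,v_0)$ with $u\ge0$, the count $X=X(u,v)$ satisfies

$$\langle X\rangle=e^{NW(u,v)+o(N)},\qquad\liminf_{N\to\infty}\mathrm{Prob}[X\ge\langle X\rangle/2]>0.$$

If $k\ge3$ and $u=0$, then $X/\langle X\rangle\to1$ in probability.

*Proof.* First take $(u,v)=(0,v_0)$. For $|\bar v|\le v_c$, (6) and (8) give

$$W_2-2w(v_0)\le-I_{v_0}(\bar v)-[R-\kappa(\bar v)]D(\bar u).$$

For $|\bar v|>v_c$, Lemma 3 and (8) give $W_2<2w(v_0)$. Equality $W_2=2w(v_0)$ holds at $(\bar u,\bar v)=(0,v_0^2)$, where $\mu=\tau$ is optimal. Since $\kappa(v_0^2)<R$, this point is the unique maximum of $W_2$, and it is nondegenerate.

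The minimisation in (7) is strictly convex in the natural parameters of $\mu$. By the implicit function theorem, $W_2$ is smooth in all four variables near this point.

For nearby $(u,v)$, consider $(\bar u,\bar v)=(u^2,v^2)$, where the types are products. The minimiser is then the product of two one-word minimisers, so $W_2=2W(u,v)$. The gradient in $(\bar u,\bar v)$ equals that of $-(k-R)H(\tau_s)-(t-1)H(\tau_x)$, which vanishes at product types. Continuity of the Hessian near the maximum, and upper semicontinuity away from it, now give

$$W_2\le2W(u,v)-c\left[(\bar u-u^2)^2+(\bar v-v^2)^2\right]\tag{9}$$

for some $c>0$ and all feasible $(\bar u,\bar v)$.

For the polynomial factors, apply Stirling's formula and the lattice local limit theorem to the symbol counts at the checks, under the minimising laws. The theorem holds uniformly, because these laws range over compact families with fixed finite support and nonsingular covariance.

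There are two counts for one word, which gives $\langle X\rangle=\Theta(N^{-1})e^{NW}$. There are six counts for two words, so each $(\bar u,\bar v)$ near $(u^2,v^2)$ contributes $O(N^{-3})e^{NW_2}$ to $\langle X^2\rangle$. Summing the Gaussian factor in (9) over a two-dimensional lattice of spacing $\Theta(1/N)$ gives a factor $O(N)$. Hence $\langle X^2\rangle=O(\langle X\rangle^2)$, and the Paley–Zygmund inequality applies.

Finally let $k\ge3$ and $u=0$. By (9), only $|\bar u|,|\bar v-v^2|\le N^{-2/5}$ contribute. In this range take $\mu=\tau$, so that

$$P_\mu^N=\left[(1+\bar u^k\bar v^t)/4\right]^N=(1+o(1))\,4^{-N}.$$

Conditioning a check on being satisfied changes its one-socket marginals by $O(\bar u^{k-1})=o(N^{-1/2})$. It changes its two-socket marginals by $O(\bar u^{k-2})=o(1)$. To leading order it therefore leaves the Gaussian density in the local limit theorem unchanged. Its only effect is to restrict the counts to the index-4 sublattice on which both words have an even total number of ones.

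The pair thus consists of solutions with probability $(4+o(1))4^{-N}$. In the same way, one word is a solution with probability $(2+o(1))2^{-N}$. Hence $\langle X^2\rangle=(1+o(1))\langle X\rangle^2$, and Chebyshev's inequality completes the proof. ∎

## 5. The exactly solvable ensembles

We now prove part (a), so that $v_c=y$.

### 5.1. Upper bound on the error probability

Let $A_\ell$ be the number of codewords of weight $\ell$. By (4), (6), Lemmas 3 and 4, and Markov's inequality, whp

$$A_\ell\le e^{o(N)}\,2^{K-N}\binom N\ell\qquad\text{for all }0<\ell<N.\tag{10}$$

Thus the rate tends to $R$, and the minimum distance is at least $(\delta-o(1))N$. The possible all-ones codeword adds at most $z^N\le e^{-NE_\infty(p)}$ to $P_e$.

The union bound $\sum_\ell A_\ell z^\ell$ gives

$$-E(p)\le\max_{\delta\le\omega\le1-\delta}\{w(1-2\omega)+\omega\ln z\}.$$

The maximum is at $\omega=\max(\delta,z/(1+z))$, which yields the first two branches of (2).

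For $p\ge p_2$, condition on the noise weight $qN$. If $q\le\delta$, then by (10) the expected number of other nonconstant codewords at least as close as the transmitted one is at most $e^{N[h(q)-h(\delta)]+o(N)}$. Multiplied by the probability of the weight $qN$, this has an exponent that is concave in $q$, with its maximum at $\sqrt p/(\sqrt p+\sqrt{1-p})\ge\delta$. So $q=\delta$ dominates. Noise weights above $\delta N$ contribute the same exponent, which is the third branch of (2).

The bound (10) does not involve the channel, so it also applies beyond the BSC. Suppose that the spectrum of a linear code exceeds the random-code spectrum by a factor $e^{o(N)}$, outside a set of weights handled by the union bound. The Shulman–Feder bound [14], in the form of [10, Theorem 1], then gives the random-coding exponent on every binary-input symmetric memoryless channel. Taking the exceptional set to be $\{N\}$, we see that these MN codes attain both the random-coding and the expurgated exponent on all such channels.

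### 5.2. Lower bound on the error probability

For $p\ge p_2$ a counting argument suffices. The decoder corrects at most $2^{N-K+1}$ noise vectors, so it fails on almost all those of weight $(\delta+\varepsilon)N$. This gives the third branch.

For $p<p_2$, take $(u,v)$ as in Lemma 6. We keep $u$ general for use in section 6. Put

$$\omega=(1-v)/2,\qquad q=\omega/2+p(1-\omega).$$

Let $n$ be uniform among noise vectors of weight $qN$. Let $Y(n)$ count the solutions with magnetisations $(u,v)$ for which $|n+x|=|n|$. Then $\mathbb E_nY=X\pi$, where $\pi$ is the probability of such a tie for one fixed $x$. By Stirling's formula, $\pi$ times the channel probability of the weight $qN$ equals $z^{\omega N}e^{o(N)}$.

At most one noise vector in each coset is corrected. Hence at least half of the vectors with $Y>0$ cause an error. By Cauchy–Schwarz, their fraction is at least $(\mathbb E_nY)^2/\mathbb E_nY^2$.

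Suppose that $\langle\mathbb E_nY^2\rangle\le e^{o(N)}\langle X\rangle\pi$. Markov's inequality and Lemma 6 then give

$$P_e(p)\ge\exp\{N[W(u,v)+\omega\ln z]-o(N)\}\tag{11}$$

with probability bounded away from zero. If $k\ge3$ and $u=0$, this holds whp.

It remains to bound the second moment. Fix $n$ and one solution $(s,x)$ counted by $Y$. The conditional expected number of solutions $(s',x')$ with given $(\bar u,\bar v)$ is at most $e^{N[W_2-W(u,v)]+o(N)}$. By symmetry, it is spread evenly over the $e^{N[H(\tau_x)-h(\omega)]+o(N)}$ possible words $x'$.

If $x'$ also ties, then $n+x'$ has weight $qN$ and lies at distance $\bar\omega N$ from $n+x$, where $\bar\omega=(1-\bar v)/2$. There are at most $e^{N\varphi}$ such vectors, with

$$\varphi(q,\bar v)=q\,h\Big(\frac{\bar\omega}{2q}\Big)+(1-q)\,h\Big(\frac{\bar\omega}{2(1-q)}\Big)=h(q)-I_{1-2q}(\bar v).$$

Only $\bar\omega\le2q$ can occur. Since $\varphi$ is a conditional entropy, $\varphi\le\min\{h(q),h(\bar\omega)\}$. It is also concave in $q$ and symmetric about $1/2$, so it increases with $q\le1/2$.

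Pairs with given $(\bar u,\bar v)$ therefore contribute at most $\langle X\rangle\pi\,e^{N\Gamma+o(N)}$ to $\langle\mathbb E_nY^2\rangle$, where

$$\Gamma=W_2-W(u,v)-H(\tau_x)+h(\omega)+\varphi(q,\bar v).\tag{12}$$

For $u=0$, Lemma 5 gives

$$\Gamma\le\Delta(\bar u,\bar v)+\varphi(q,\bar v)-h(\delta).\tag{13}$$

Now let $u=0$ and $q\le\delta$. If $|\bar v|\le y$, then $\Delta\le0$ and $\varphi\le h(\delta)$. If $|\bar v|>y$, Lemma 3 gives $\Delta\le h(\delta)-h(\bar\omega)$, while $\varphi\le h(\bar\omega)$. In both cases $\Gamma\le0$, so (11) holds with $W=w(v)$.

For $p_1<p<p_2$, choose $\omega=z/(1+z)>\delta$. Then $q=\sqrt p/(\sqrt p+\sqrt{1-p})<\delta$, and (11) gives the second branch of (2).

For $p\le p_1$, let $\omega$ decrease to $\delta$. Since $p<z/2\le\delta/[2(1-\delta)]$, we again have $q<\delta$, and (11) gives the first branch. This completes the proof of part (a).

## 6. The remaining ensembles

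### 6.1. The exceptional ensembles with $k=2$

The condition $(j-1)y^t>1$ is equivalent to $jD(v_*)<2\ln2=1.3863\ldots$. The left side increases with $t$. For fixed $t$ it equals $(1+v_*^{-t})D(v_*)$, a positive combination of powers of $v_*$, so it is convex in $\ln v_*$. The exceptional $j$ therefore form an interval for each $t$. The list in part (b) follows from these direct evaluations:

| $(j,t)$ | (17,3) | (18,3) | (5,4) | (6,4) | (3,5) | (4,5) | (3,6) |
|---|---|---|---|---|---|---|---|
| $jD(v_*)$ | 1.376 | 1.398 | 1.383 | 1.466 | 1.360 | 1.484 | 1.444 |

They also show that $(j-1)y^6<1$ for all $j\ge3$. Hence in the nineteen cases

$$y^2<v_*<y,\qquad v_*\ge16^{-1/3}>0.39.$$

**Lemma 7.** In the nineteen cases, $\Delta(\bar u,\bar v)<I_y(\bar v)$ for all $\bar u$ and all $v_*\le\bar v\le y$.

*Proof.* Take $b=v_*$ in (3) and argue as in Lemma 2. This gives $\Delta\le tD(\bar v\|v_*)$. On the other hand, by Cauchy–Schwarz,

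$$I_y''(\bar v)\ge\frac14\left[\frac1{1-2y+\bar v}+\frac2{1-\bar v}\right]\ge\frac{(1+\sqrt2)^2}{8(1-y)}.$$

Since $I_y$ and $I_y'$ vanish at $y^2$, it suffices to show that

$$tD(\bar v\|v_*)-0.364\,\frac{(\bar v-y^2)^2}{1-y}<0.$$

The left side and its derivative are negative at $v_*$, and its second derivative is increasing. Its maximum is therefore at an endpoint. So we need only

$$tD(y\|v_*)<0.364\,y^2(1-y).\tag{14}$$

Put $r=(y-v_*)/(y-y^2)$. Since $D(y\|v_*)\le(y-v_*)^2/[2(1-y^2)]$, inequality (14) follows from $tr^2<0.728(1+y)$.

For $j\ge6$ we have $t=3$, and the table gives $v_*\ge y^{4/3}$. Hence $r\le(1+y^{1/3}+y^{2/3})^{-1}<0.45$. For $j=3,4,5$ we have $y=0.8770,\ 0.7799,\ 0.7078$, which gives $r<0.51$ unless $(j,t)=(3,3)$.

The bound $r<0.51$ is enough, because $y$ exceeds $0.39$, $0.70$ and $0.87$ for $t=3,4,5$ respectively. For $(j,t)=(3,3)$, the two sides of (14) are $0.0324$ and $0.0344$. ∎

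We can now prove part (b). For $v$ near $v_*$, choose $p$ so that $z=\omega/(1-\omega)$, and define $q$ as in section 5.2. Since $y^2<v<y$, we have $p_1<p<p_2$ and $q<\delta$. Also

$$w(v)+\omega\ln z=-E_\infty(p).$$

At $(u,v)=(0,v_*)$, we claim that $\Gamma<0$ for all feasible $\bar v\le y$. There are three ranges:

- For $|\bar v|\le v_*$, use (13) with $\Delta\le0$ and $\varphi\le h(q)<h(\delta)$.
- For $v_*<\bar v\le y$, use $\varphi(q,\bar v)\le\varphi(\delta,\bar v)=h(\delta)-I_y(\bar v)$ and Lemma 7.
- Values $\bar v<-v_*$ are infeasible, because $\bar v\ge2v_*-1>-v_*$.

The expression (12) is upper semicontinuous. Hence there is $\eta>0$ such that $\Gamma<0$ whenever $(u,v)$ is near $(0,v_*)$ and $\bar v\le y+2\eta$. By the expansion in Lemma 2, we can choose such a point, with $v>v_*$ and $u>0$, at which $W(u,v)>w(v)$. We take it close enough for Lemma 6 to apply with $v_0=v_*$.

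Suppose that a code has minimum distance at least $(\delta-\eta)N$ and that $\ker C_s$ contains only constant vectors. Its pairs with $\bar v>y+2\eta$ then have $x'=x$, and contribute at most $2Y$ to $Y^2$. The other pairs are controlled by $\Gamma<0$, so the derivation of (11) applies.

Therefore, with probability bounded away from zero, at least one of the following holds:

1. The bound (11) holds, with exponent $-W(u,v)-\omega\ln z<E_\infty(p)$.
2. There is a nonzero codeword of weight below $(\delta-\eta)N$. At flip rate $p_1$, this word alone gives $P_e\ge e^{-o(N)}z^{(\delta-\eta)N}$, whose exponent is below $E_\infty(p_1)$.

One of these alternatives has probability bounded away from zero along a subsequence. By (1), $E<E_\infty$ at $p$ or at $p_1$.

### 6.2. Ensembles with $t\le2$

The columns of $C_s$ are whp distinct and nonzero. For $k=1$ they have disjoint supports. For $k\ge2$ we have $j\ge3$, and the estimate in Lemma 4 applies with $x=0$.

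We show that every code with such columns has minimum distance $O(N^{1-1/j})$. A codeword of weight $o(N)$ forces $P_e\ge e^{-o(N)}$, so this gives $E(p)=0$.

For $t=1$, a single message bit gives a nonzero codeword of weight at most $j$.

For $t=2$ we use the pigeonhole argument of Bazzi, Mahdian and Spielman for turbo-like codes [15]. Regard the code bits as the edges of a 2-regular multigraph on the checks, and put $\Lambda=\lceil3NK^{-1/j}\rceil$. A cycle of length at most $\Lambda$ is itself a codeword, with $s=0$.

If there is no such cycle, cut the cycles into at most $2N/\Lambda$ paths, each containing at most $\Lambda$ checks. Since $(2N/\Lambda)^j<K$, some two message bits send their $j$ sockets to the same ordered list of paths. Let $s$ be supported on these two bits, and join corresponding sockets along their paths. This gives a word $x$ with $C_nx=C_ss\ne0$ and $|x|\le j\Lambda$.

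### 6.3. Ensembles with $k=1$

Here the checks form $K$ groups of size $j$, and $x$ is a codeword exactly when $C_nx$ is constant on each group. The code is therefore defined by $N-K$ checks of weight at most $2t$.

Following Gallager [3], the syndrome entropy is at most

$$(N-K)\,h\Big(\frac{1-(1-2p)^{2t}}2\Big).$$

At $p=\delta$ this falls short of the noise entropy $Nh(p)$ by a positive multiple of $N$. The same is true for slightly smaller $p$. By Fano's inequality, $P_e$ is then bounded away from zero. This completes the proof of the theorem.

## 7. Discussion

For all $k,t\ge3$ and every available rate, MN codes have exactly the reliability exponent of random linear codes. The same holds for $k=2$ and $t\ge3$, apart from nineteen ensembles. On the sphere-packing branch, no code of the same rate has a larger exponent.

The criterion of [1] needs three corrections. For $t\le2$ the minimum distance is sublinear, however large $k$ is. For $k=1$ the code falls short of capacity, however large $t$ is. For $k=2$ the message bits may order at weights above the GV distance, which produces exponentially more codewords than a random code has. The example $(k,j,t)=(2,8,3)$ of [1] is among the nineteen exceptions, although the theorem does not say that the deviation lies in the noise range plotted there.

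We have not determined the exact exponent of the exceptional ensembles, or of those with $k=1$ and $t\ge3$. For $k=2$ in part (a), the exponent is exact in the sense of (1), but we have not proved convergence in probability. All results concern maximum-likelihood decoding, and they do not address the replica formula of [1] for Gallager codes.
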